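\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Critical attraction for nonequilibrium wetting\\ on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a lattice KPZ interface above a hard wall which attracts it with a force of order $\eps e^{-(q-1)h}$ at height $h$. Without noise, every $\eps>0$ moves the unbinding threshold. We prove that, in any dimension and at any positive noise strength, a weak attraction does not move it if $q$ exceeds an explicit value. The transition is then continuous, and its location is given by the free energy of the directed polymer. In the weak disorder phase of dimensions $d\ge3$, the borderline value of $q$ is the tail exponent $p$ of the limit of the polymer martingale. For $q>p$ and small $\eps$, the order parameter exponent is $1/(p-1)$. For $q<p$, there is a coexistence interval of length $\eps^{(p-1)/(p-q)+o(1)}$.
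\\[.3cm]\textbf{Keywords:} Nonequilibrium wetting, multiplicative noise, Allee effect, directed polymers, weak disorder, critical exponents.
\\[.3cm]\textbf{AMS 2020 subject classifications:} Primary 60K35. Secondary 60K37, 60G42, 82C26, 82C27.
\end{abstract}

\section{Wetting models and statement of the main results}

\subsection{Motivation}

A Kardar--Parisi--Zhang (KPZ) interface near a wall is a standard model of wetting out of equilibrium \cite{MH,HLMP,Barato}. If $h$ is the distance to the wall, then $u=e^{-h}$ solves a reaction-diffusion equation with multiplicative noise, typically
\begin{equation}\label{spde}
\partial_tu=\Delta u+au+\eps u^2-u^3+u\,\eta .
\end{equation}
Equations of this type also describe the synchronization error of two chaotic systems \cite{PK,MPS}, and populations in a fluctuating environment \cite{OK}. A coefficient $\eps>0$ models an attraction to the wall or, for a population, an Allee effect.

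Let $a_*$ be the value of $a$ at which the linearized equation starts to grow. For a repulsive wall, a nonzero stationary state is expected to emerge continuously at $a_*$ \cite{GMT,TGM}. For a strongly attractive wall, simulations show an interval below $a_*$ in which a bound phase coexists with the unbound one \cite{HLMP,MPS}. The problem is to decide whether the critical attraction $\eps_c$, which separates these two pictures, is positive. Without noise it is zero.

Mu\~noz and Pastor-Satorras \cite{MPS} asked for criteria giving the nature of the transition in terms of the bare parameters. Romera, de los Santos, Al Hammal and Mu\~noz \cite{RSAM} predicted $\eps_c>0$ in dimension one, from simulations and a scaling argument, and left the higher dimensions for further study. A self-consistent mean-field approximation gives $\eps_c=0$ at weak noise and $\eps_c>0$ at strong noise \cite{SRAM}.

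The closest rigorous results known to us concern branching random walks in a space-time random environment. Their survival probability solves a lattice recursion of the same kind, with a concave nonlinearity. Comets and Yoshida \cite{CY11} located the threshold in terms of the polymer free energy, and Garet and Marchand \cite{GM} proved extinction at the threshold. In a concave model the linear equation is an upper bound. This fails as soon as the wall is attractive.

Here we treat a discrete-time lattice version of \eqref{spde}, with an attractive term $\eps u^q$. We prove that $\eps_c>0$ for every dimension and noise strength if $q$ is large enough, and for every dimension and every $q>1$ if the noise is strong enough. In weak disorder we find the exact borderline value of $q$, and critical exponents on both sides of it. The mechanism is that an interface cannot often come close to the wall without hitting it, and what it loses in these hits outweighs a weak attraction.

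\subsection{Notations}

$\bullet$ {\it The random walk:} $(S_n)$ is the simple random walk on $\Z^d$, $d\ge1$, started from $0$. We write $P$ for its law and expectation, and $D\varphi(x)=(2d)^{-1}\sum_{y\sim x}\varphi(y)$.

\noindent
$\bullet$ {\it The random environment:} the variables $\omega(n,x)$, $n\in\Z$, $x\in\Z^d$, are independent standard Gaussians under $\P$. For a fixed $\beta>0$ we set
\[
\xi_n(x)=\exp\{\beta\omega(n,x)-\beta^2/2\},
\]
and $\xi$ denotes a generic variable with this law.

\noindent
$\bullet$ {\it The interface:} given $a\in\mathbb R$, $\eps\ge0$ and $q>1$, the evolution is
\begin{equation}\label{model}
w_n=e^a\xi_n\,Du_{n-1},\qquad u_n=f(w_n),\qquad f(w)=f_\eps(w)=\min(1,w+\eps w^q).
\end{equation}
The height $-\log u_n(x)$ is nonnegative. The dynamics preserves order and $f\le1$. Hence the solution started from the constant $1$ at time $-m$ decreases, as $m\to\infty$, to a solution $(\bar u_n,\bar w_n)_{n\in\Z}$. This maximal solution is stationary in space and time, and $\bar u_n$ depends only on the environment up to time $n$. We write $\bar u,\bar w$ for the values at $(0,0)$, and we define
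\[
\rho(a)=\E\bar u,\qquad a_c(\eps)=\inf\{a:\rho(a)>0\}.
\]
The density $\rho$ is nondecreasing in $a$ and in $\eps$. The same definitions apply to any continuous nondecreasing $f\le 1$ with $f(0)=0$.

\noindent
$\bullet$ {\it The partition functions:} for $k\le n$, let $Z_{k,n}=\xi_nD\,\xi_{n-1}D\cdots\xi_{k+1}D$, with $Z_{n,n}$ the identity, and let $Z_{k,n}(x,y)$ be the kernel of this operator. Put
\[
W_n(y)=Z_{-n,0}(0,y),\qquad W_n=\sum_yW_n(y)=P\Big[\prod_{i=0}^{n-1}\xi_{-i}(S_i)\Big].
\]
Then $W_n$ is a positive martingale for $\cG_n=\sigma(\xi_{-i}:0\le i<n)$, and we call its limit $W$. The linear threshold and the critical attraction are
\[
a_*=-\lim_{n\to\infty}\frac1n\E\log W_n\in[0,\beta^2/2],\qquad
\eps_c=\sup\{\eps\ge0:a_c(\eps)=a_*\};
\]
see \cite{CSY} for the existence of the limit.

\medskip
We shall use the following facts when $d\ge3$. There is $\beta_c\in(0,\infty)$ such that {\it weak disorder} holds exactly for $\beta\le\beta_c$ \cite{CY06,JL2}. This means that $W>0$ a.s., and then $W_n=\E[W|\cG_n]$ and $a_*=0$. Junk and Lacoin \cite[Theorem 2.1]{JL1} proved that in weak disorder there are $p=p(\beta)\in[1+2/d,\infty)$ and $C<\infty$ such that, for $t\ge1$,
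\begin{equation}\label{tails}
\P(W>t)\le Ct^{-p},\qquad
\P\Big(\sup_{n\ge1,\,x}Z_{0,n}(x,0)>t\Big)\ge C^{-1}t^{-p}.
\end{equation}
Our $W$ differs from theirs by an independent factor $\xi$, which does not affect the first bound. The exponent $p$ is the threshold for boundedness of the moments of $W_n$. If $\beta_2$ is the threshold for boundedness in $L^2$, then $\beta_2<\beta_c$, $p(\beta_2)=2$ and $p(\beta_c)=1+2/d$ \cite{JL1,JL2}. By Gaussian hypercontractivity $\beta^2(p(\beta)-1)$ is nonincreasing, so $p$ is strictly decreasing.

\subsection{The unbinding threshold and the critical exponents}

Define
\[
q_0(\beta)=2+\frac{2(\log 2d-a_*)}{\beta^2}.
\]
Then $1<q_0\le2+2\beta^{-2}\log2d$. For $\theta\in(0,1]$ we have $\theta\,\E\log W_n\le\log\E W_n^\theta$, and $W_n^\theta$ is at most the sum of the $\theta$-th powers of the weights of the paths. Optimizing in $\theta$ gives
\begin{equation}\label{q0}
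q_0(\beta)\le1+\beta^{-1}\sqrt{8\log2d}\qquad\text{if }\beta\ge\sqrt{2\log2d}.
\end{equation}

\begin{theorem}\label{th1}
Let $d\ge1$, $\beta>0$ and $q>q_0(\beta)$. There are $\eps_0>0$ and $C<\infty$ such that, for $0\le\eps\le\eps_0$,
\[
\rho(a)>0\iff a>a_*,\qquad\text{and}\qquad \E\bar u^{\,q-1}\le C(a-a_*)\quad\text{for }a\ge a_* .
\]
In particular the transition is continuous for these $\eps$. Moreover, $0<\eps_c<\infty$.
\end{theorem}

\begin{theorem}\label{th2}
Let $d\ge3$, $0<\beta\le\beta_c$ and $p=p(\beta)$.
\begin{itemize}
\item[(a)] If $q>p$, there is $\eps_0>0$ such that, for $0\le\eps\le\eps_0$, we have $\rho(0)=0$ and
\[
\rho(a)=a^{\frac1{p-1}+o(1)},\qquad \P(\bar u=1)=a^{\frac p{p-1}+o(1)}\qquad\text{as }a\downarrow0 .
\]
\item[(b)] If $q<p$, then $a_c(\eps)<0$ for every $\eps>0$, and
\[
a_c(\eps)=-\eps^{\frac{p-1}{p-q}+o(1)}\qquad\text{as }\eps\downarrow0 .
\]
\end{itemize}
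\end{theorem}

Consider the quadratic attraction $q=2$ of \eqref{spde}. By \eqref{q0}, $\eps_c>0$ in every dimension when $\beta>\sqrt{8\log2d}$. In that case, for small $\eps$, we also get $\rho(a)\le C(a-a_*)$, a bound argued in \cite{TGM} for a repulsive wall. For $d\ge3$,
\[
\eps_c=0\ \text{ if }\beta<\beta_2,\qquad \eps_c>0\ \text{ if }\beta_2<\beta\le\beta_c .
\]
So the change found in the mean-field approximation of \cite{SRAM} does occur in finite dimension. It occurs at the $L^2$ threshold, strictly inside weak disorder.

Two cases are not decided here. One is $q=p$. The other is $1<q\le q_0(\beta)$ in strong disorder, which includes $q=2$ with small $\beta$ in dimensions one and two. We expect $\eps_c=0$ in the first case and $\eps_c>0$ in the second.

\begin{remark}[Soft walls]\label{soft}\rm
Let $f$ be continuous and nondecreasing, with $f\le f_{\eps_0}$ and $f(w)/w\to1$ as $w\to0$. The two displayed conclusions of Theorem \ref{th1} hold for $f$ by comparison, since for each $\delta>0$ there is $\theta>0$ with $f(w)\ge\theta f_0(e^{-\delta}w/\theta)$.

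For $f(w)=w/(1+w)$ and $\beta_2<\beta\le\beta_c$, we also obtain $\rho(a)=a^{1/(p-1)+o(1)}$; see the end of Section \ref{sec3}. For such a quadratic saturation, Grinstein, Mu\~noz and Tu \cite{GMT} predicted the exponent $1$ at weak coupling and $d/2$ at the multicritical point. The value $d/2$ is thus correct at $\beta_c$, while the exponent lies strictly between $1$ and $d/2$ on $(\beta_2,\beta_c)$. Noise-dependent exponents were known in the mean-field approximation \cite{MCC,OK}.
\end{remark}

\noindent
{\bf Organization of the paper:} Section \ref{sec2} compares the gain due to the attraction with the loss due to the wall, under a polymer measure. This is the main step for Theorem \ref{th1}. In Section \ref{sec3} both theorems are derived, using four further lemmas which are proved in Section \ref{sec4}.

\section{The balance of gains and losses}\label{sec2}

In this section we take $a\ge a_*$ and $\eps\le1$, and we set
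\[
s=q-1,\qquad \zeta=e^{a_*}\xi/(2d).
\]
Since $\log\E\zeta^s=s(a_*-\log2d)+s(s-1)\beta^2/2$, the condition $q>q_0(\beta)$ is equivalent to $\E\zeta^s>1$.

\subsection{The main inequality}

\begin{proposition}\label{prop}
If $q>q_0(\beta)$, there are $\eps_0,c>0$ such that $c\,\E\bar u^s\le a-a_*$ for all $a\ge a_*$ and $\eps\le\eps_0$.
\end{proposition}

\noindent{\bf Proof.}
Let $(u_n,w_n)$ be the solution with $u_0\equiv1$, and fix a horizon $N$. For $1\le n\le N$ define
\[
K_n(x)=e^{a(N-n)}Z_{n,N}(0,x),\qquad X_n=\sum_xK_n(x)w_n(x),
\]
and set $X_{N+1}=u_N(0)$. Thus $X_n$ is the value that we would see at $(N,0)$ if the nonlinearity were switched off from time $n$ on. For a function $\varphi$, put
\[
\langle\varphi(w)\rangle_n=\frac1{X_n}\sum_xK_n(x)\,w_n(x)\,\varphi(w_n(x)).
\]
The variable $X_1$ has the law of $e^{aN}W_N$, and
\begin{equation}\label{step}
X_{n+1}=\sum_xK_n(x)u_n(x)=X_n\,\langle f(w)/w\rangle_n .
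\end{equation}
We have
\begin{equation}\label{ratio}
f(w)/w\le1+\eps w^s\one_{w\le1}-(1-1/w)_+ .
\end{equation}
Accordingly we introduce the gain, the contact frequency and the loss,
\[
g_n=\E\langle w^s\one_{w\le1}\rangle_n,\qquad
\pi_n=\E\langle\one_{w>1}\rangle_n,\qquad
\ell_n=\E\langle(1-1/w)_+\rangle_n .
\]
All three lie in $[0,1]$. Taking logarithms in \eqref{step}, using $\log x\le x-1$ and summing over $n$, we get
\begin{equation}\label{tele}
\E\log u_N(0)\le aN+\E\log W_N+\sum_{n=1}^N(\eps g_n-\ell_n).
\end{equation}
We need two lemmas, which are proved in the next subsection.

\begin{lemma}[One step along the polymer]\label{onestep}
Let $\varphi\ge0$ be bounded and nondecreasing, and let $\bar\varphi(v)=\E\varphi(\zeta v)$. For $1\le n<N$,
\[
(1+\eps)\,\E\langle\varphi(w)\rangle_{n+1}\ge\E\Big\langle\frac{f(w)}w\,\bar\varphi(f(w))\Big\rangle_n .
\]
\end{lemma}

\begin{lemma}[No exponential decay]\label{nodecay}
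If $\rho(a)>0$, then $N^{-1}\E\log u_N(0)\to0$.
\end{lemma}

Choose $B\ge1$ such that $m=\E(\zeta\wedge B)^s>1$, and assume $1+\eps\le\sqrt m$. We first apply Lemma \ref{onestep} to $\varphi(w)=(w\wedge B)^s$. For $w\le1$ we have $f(w)\ge w$ and $\bar\varphi(w)\ge mw^s$. Therefore
\[
g_{n+1}+B^s\pi_{n+1}\ge\sqrt m\,g_n ,
\]
and summing over $n<N$ gives
\[
(\sqrt m-1)\sum_{n=1}^Ng_n\le B^s\sum_{n=1}^N\pi_n+\sqrt m .
\]
Next we apply the lemma to $\varphi(w)=(1-1/w)_+$, for which $\bar\varphi(1)>0$. Keeping only the values $1<w\le2$ on the right-hand side, we find
\[
4\ell_{n+1}\ge\bar\varphi(1)\,\E\langle\one_{1<w\le2}\rangle_n .
\]
Also $2\ell_n\ge\E\langle\one_{w>2}\rangle_n$. Hence $\pi_n\le2\ell_n+4\ell_{n+1}/\bar\varphi(1)$ for $n<N$. Altogether, there is $C_1$, depending only on $d,\beta,q$, such that
\[
\sum_{n=1}^N(g_n+\pi_n)\le C_1\Big(1+\sum_{n=1}^N\ell_n\Big).
\]
For $\eps\le\eps_0=\min(1,\sqrt m-1,1/(2C_1))$, the sum in \eqref{tele} is therefore at most
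\begin{equation}\label{net}
1-\frac1{2C_1}\sum_{n=1}^N(g_n+\pi_n)=1-\frac1{2C_1}\sum_{n=1}^N\E\langle(w\wedge1)^s\rangle_n .
\end{equation}

Let $\nu_n$ be the probability measure on $\Z^d$ proportional to $K_n$. The functions $w$ and $(w\wedge1)^s$ are both nondecreasing, so Chebyshev's association inequality gives
\[
\langle(w\wedge1)^s\rangle_n=\frac{\nu_n\big(w_n(w_n\wedge1)^s\big)}{\nu_n(w_n)}\ge\nu_n\big((w_n\wedge1)^s\big).
\]
Now $\nu_n$ is independent of $w_n$, and $w_n\ge\bar w_n$. Since $\bar u\le2(\bar w\wedge1)$, we obtain
\[
\E\langle(w\wedge1)^s\rangle_n\ge\E(\bar w\wedge1)^s\ge2^{-s}\E\bar u^s .
\]
With $c=2^{-s-1}/C_1$, \eqref{tele} and \eqref{net} yield
\[
\limsup_{N\to\infty}\frac1N\E\log u_N(0)\le a-a_*-c\,\E\bar u^s .
\]
If $\rho(a)>0$, the left-hand side is zero by Lemma \ref{nodecay}. If $\rho(a)=0$, there is nothing to prove. \qed

\subsection{Proof of the lemmas}

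\noindent{\bf Proof of Lemma \ref{onestep}.}
For neighbors $x\sim y$, put
\[
T_{x,y}=\frac{K_{n+1}(y)\,e^a\xi_{n+1}(y)\,u_n(x)}{2d\,X_{n+1}} .
\]
Then
\[
\langle\varphi(w)\rangle_{n+1}=\sum_y\sum_{x\sim y}T_{x,y}\,\varphi(w_{n+1}(y)),\qquad
\sum_{y\sim x}T_{x,y}=\frac{K_n(x)u_n(x)}{X_{n+1}} .
\]
Fix $x\sim y$ and condition on all weights except $t=\xi_{n+1}(y)$. Neither $K_{n+1}$ nor $u_n$ depends on $t$, and $X_{n+1}$ is an affine function of $t$ with nonnegative coefficients. So $T_{x,y}$ is nondecreasing in $t$. Moreover
\[
\varphi(w_{n+1}(y))\ge\varphi\big(e^{a_*}t\,u_n(x)/2d\big),
\]
and the right-hand side is nondecreasing in $t$, with conditional mean $\bar\varphi(u_n(x))$. By the association inequality in the variable $t$,
\[
\E\big[T_{x,y}\varphi(w_{n+1}(y))\big]\ge\E\big[T_{x,y}\bar\varphi(u_n(x))\big].
\]
We sum over $x$ and $y$. It remains to use $u_n=f(w_n)$ and $X_{n+1}\le(1+\eps)X_n$, which follows from \eqref{step} and \eqref{ratio}. \qed

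\noindent{\bf Proof of Lemma \ref{nodecay}.}
The event $\{\bar u_0(0)>0\}$ is contained in its translate $\{\bar u_1(e_1)>0\}$, and the two have the same probability. So this event is a.s.\ invariant under the shift by $(1,e_1)$, which is ergodic. If $\rho(a)>0$, it follows that $\bar u>0$ a.s. As $\bar u_N(0)\le u_N(0)\le1$, we deduce that $N^{-1}\log u_N(0)\to0$ in probability.

Following a fixed path which ends at $(N,0)$, and using $f(w)\ge w\wedge1$, we get
\[
0\le-\log u_N(0)\le\sum_{k=1}^N\log_+(1/\zeta_k),
\]
where the $\zeta_k$ are independent copies of $\zeta$. Hence $N^{-1}\log u_N(0)$ is uniformly integrable. \qed

\section{Proof of the theorems}\label{sec3}

The first auxiliary result is the easy half of Theorem \ref{th1}. Its analogue for branching random walks is in \cite{CY11}.

\begin{lemma}\label{surv}
For every $\eps\ge0$ and $a>a_*$ we have $\rho(a)>0$. Moreover, $a_c(\eps)\to-\infty$ as $\eps\to\infty$.
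\end{lemma}

\noindent{\bf Proof of Theorem \ref{th1}.}
Proposition \ref{prop} gives the moment bound and $\rho(a_*)=0$. Hence $\rho(a)=0$ for all $a\le a_*$, and Lemma \ref{surv} gives the remaining statements. \qed

In the rest of this section $d\ge3$ and $\beta\le\beta_c$. We write $J=\P(\bar w\ge1)$.

\begin{lemma}[Reaching the wall]\label{reach}
For each $r>p$ there are $a_0\in(0,1]$ and $C<\infty$ such that, for all $a\ge-a_0$, $\eps\ge0$ and $t\in(0,1]$,
\[
\P(\bar u>t)\le Ct^{-r}J .
\]
\end{lemma}

\begin{lemma}[A stationary lower bound]\label{lower}
Let $f$ be concave and nondecreasing, with $0<f(w)\le w\wedge1$ for $w>0$, and let $H(w)=\log(w/f(w))$. The density associated with $f$ satisfies, for all $a,\theta>0$,
\[
\rho(a)\ge\theta\Big(1-\frac1a\,\E\big[W\,H(e^a\theta W)\big]\Big).
\]
\end{lemma}

\begin{lemma}[Coexistence]\label{coex}
If $q<p$, there is $c>0$ such that $a_c(\eps)\le-c\,\eps^{(p-1)/(p-q)}$ for all $\eps\in(0,1]$.
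\end{lemma}

\noindent{\bf Proof of Theorem \ref{th2}.}
We start from the balance of mass. By stationarity and independence, $\E\bar w=e^a\rho$. We also have
\[
f(w)\le w+\eps f(w)^q-(w-1)_+ .
\]
If $\bar w_{-1}(e_1)\ge1$, then $\bar u_{-1}(e_1)=1$ and $\bar w\ge e^a\xi_0(0)/2d$. For $a\ge-1$, this shows that $\E(\bar w-1)_+\ge c_0J$, with $c_0=\E(\xi/(2de)-1)_+>0$. Consequently
\begin{equation}\label{balance}
(e^a-1)\rho\ge c_0J-\eps\,\E\bar u^q,\qquad a\ge-1 .
\end{equation}

(a) Let $0\le a\le1$. Lemma \ref{reach} with $r=(p+q)/2$ gives
\[
\E\bar u^q=\int_0^1qt^{q-1}\P(\bar u>t)\,dt\le C_0J .
\]
For $\eps\le\eps_0=c_0/(2C_0)$, we get from \eqref{balance} that $J\le Ca\rho$. Now let $r>p$ be arbitrary. By Lemma \ref{reach} again,
\[
\rho\le\int_0^1\min(1,Ct^{-r}J)\,dt\le C'J^{1/r}.
\]
Thus
\begin{equation}\label{twosided}
c_r\,\rho^r\le J\le Ca\rho .
\end{equation}
It follows that $\rho(0)=0$, and that $\rho(a)\le C_r\,a^{1/(r-1)}$ for every $r>p$.

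For the lower bound we may take $\eps=0$. We apply Lemma \ref{lower} to $f_0$, so that $H=\log_+$. By \eqref{tails}, $\E[W;W>t]\le Ct^{1-p}$ for all $t>0$. Hence
\[
\E[W\log_+(\lambda W)]=\int_{1/\lambda}^\infty\E[W;W>t]\,\frac{dt}t\le C\lambda^{p-1}.
\]
Taking for $\theta$ a small multiple of $a^{1/(p-1)}$, we obtain $\rho(a)\ge c\,a^{1/(p-1)}$.

Finally, $J\le\P(\bar u=1)\le\P(\bar u>1/2)\le CJ$. So \eqref{twosided} gives the exponent of $\P(\bar u=1)$.

(b) Lemma \ref{coex} and monotonicity in $\eps$ give $a_c(\eps)<0$, and the upper bound on $a_c(\eps)$. For the lower bound, fix $r>p$ and let $a\in[-a_0,0)$ satisfy $\rho(a)>0$. Splitting the integral for $\E\bar u^q$ at $t_0\in(0,1]$, and using Lemma \ref{reach} above $t_0$, we find
\[
\E\bar u^q\le qt_0^{q-1}\rho+C_2t_0^{q-r}J .
\]
For small $\eps$ we can choose $t_0=(C_2\eps/c_0)^{1/(r-q)}$. The terms containing $J$ then cancel in \eqref{balance}, and we are left with
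\[
1-e^a\le q\eps t_0^{q-1}=C\eps^{(r-1)/(r-q)} .
\]
For small $\eps$ this excludes $a=-a_0$, and by monotonicity every smaller $a$. Hence $a_c(\eps)\ge-C'\eps^{(r-1)/(r-q)}$. We conclude by letting $r\downarrow p$. \qed

We end the section with the case $f(w)=w/(1+w)$ of Remark \ref{soft}, where $1<p<2$. The upper bound on $\rho$ follows from $f\le f_0$ and part (a). The lower bound follows from Lemma \ref{lower}, because
\[
\E[W\log(1+\lambda W)]=\int_0^\infty\frac{\lambda\,\E[W;W>t]}{1+\lambda t}\,dt\le C\lambda^{p-1}\int_0^\infty\frac{t^{1-p}}{1+t}\,dt .
\]

\section{Proof of the auxiliary lemmas}\label{sec4}

We shall twice need the standard comparison with oriented percolation \cite{Durrett,LSS}, in the following form.

\medskip
\noindent{\bf (OP)} {\it For each $k\ge1$ there is $\delta_k>0$ with the following property. Let $(\cF_m)$ be a filtration, and let each site $(m,z)\in\Z_+\times\Z$ with $m+z$ even carry an event $O_{m,z}\in\cF_{m+1}$. Assume that, given $\cF_m$, these events are $k$-dependent in $z$ and have probability at least $1-\delta_k$. Assume that all sites with $m=0$ are occupied, and that $(m+1,z\pm1)$ are both occupied whenever $(m,z)$ is occupied and $O_{m,z}$ occurs. Then each site $(2m,0)$ is occupied with probability at least $1/2$.}

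\medskip
In the applications we start \eqref{model} from $u_0\equiv1$, so that $\E u_n(x)\to\rho(a)$.

\medskip
\noindent{\bf Proof of Lemma \ref{surv}.}
We first recall why returning to the origin costs no free energy. Each finite $\log W_n(y)$ is a $\beta\sqrt n$-Lipschitz function of $\omega$. By Gaussian concentration,
\[
\E\log W_n\le\max_y\E\log W_n(y)+O(\sqrt{n\log n}).
\]
Since $Z_{0,2n}(0,0)\ge Z_{n,2n}(0,y)Z_{0,n}(y,0)$, and both factors have the law of $W_n(y)$, it follows that $(2n)^{-1}\log Z_{0,2n}(0,0)\to-a_*$ in probability.

Let $a>a_*$. Choose an integer $R\ge1$ such that
\[
R(a-a_*)+a-\beta^2/2-\log2d>0 .
\]
For even $L$ put $N=(R+1)L$. Consider the paths from the origin which are back at $0$ at time $RL$, and then go straight to $\pm Le_1$. They show that, with probability tending to one as $L\to\infty$,
\begin{equation}\label{p2p}
e^{aN}Z_{0,N}(\pm Le_1,0)\ge1\quad\text{for both signs}.
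\end{equation}
Fix a large $L$, and then a small $\theta\in(0,1)$. With probability at least $1-\delta_{2R+2}$, both \eqref{p2p} and $\theta e^{an}Z_{0,n}(\cdot,0)\le1$, $n\le N$, hold. On this event, $u_0(0)\ge\theta$ implies by induction that $u_n\ge\theta e^{an}Z_{0,n}(\cdot,0)$ for $n\le N$, and so $u_N(\pm Le_1)\ge\theta$. The event depends only on the weights in $(0,N]\times[-N,N]^d$. We apply (OP) to its translates, calling $(m,z)$ occupied if $u_{mN}(zLe_1)\ge\theta$. This gives $\rho(a)\ge\theta/2$.

For the second claim, fix any $a$. If $u_{n-1}=1$ at a neighbor of $x$, and if $\eps(e^a\xi_n(x)/2d)^q\ge1$, then $u_n(x)=1$. The last condition has probability tending to one as $\eps\to\infty$. By (OP), $\rho(a)>0$ for large $\eps$. \qed

\noindent{\bf Proof of Lemma \ref{reach}.}
We use a concatenation argument of Junk and Lacoin; see \cite[Section 4]{JL2}. Fix $r'\in(p,r)$. By \eqref{tails}, there are $v>1$ and $M\ge1$ such that the event
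\[
E_1=\{e^{an}Z_{0,n}(x,0)>v\text{ for some }1\le n\le M\text{ and some }x\}
\]
has probability strictly larger than $v^{-r'}$ when $a=0$. The same then holds for all $a\ge-a_0$, if $a_0$ is small enough.

On $E_1$, select the first such $n$ and then one such $x$, and restart from $(n,x)$ with the independent weights after time $n$. Repeating this $j$ times, we see that
\[
E_j=\{e^{an}Z_{0,n}(x,0)>v^j\text{ for some }1\le n\le jM\text{ and some }x\}
\]
has probability at least $v^{-jr'}$. This event is independent of $\bar u$.

Let $j\ge1$ be minimal with $v^jt\ge1$. On $E_j\cap\{\bar u>t\}$, there is a point $(n,x)$ with $1\le n\le jM$, $|x|_1\le jM$ and $\bar w_n(x)\ge1$. Indeed, otherwise $\bar u_n\ge\bar w_n$ on this whole set, and induction gives $\bar w_n(x)\ge te^{an}Z_{0,n}(x,0)$ there, which contradicts $E_j$. By stationarity and a union bound,
\[
v^{-jr'}\,\P(\bar u>t)\le(2jM+1)^{d+1}J .
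\]
Since $v^j\le v/t$ and $r'<r$, the lemma follows. \qed

\noindent{\bf Proof of Lemma \ref{lower}.}
Let $Y_n(x)=\lim_{k\to-\infty}Z_{k,n}1(x)$. This field is stationary and positive, with $Y_n=\xi_nDY_{n-1}$ and $Y_0(0)=W$. Consider the Markov chain which jumps from $(n,x)$ to $(n-1,y)$, $y\sim x$, with probability
\[
\frac{\xi_n(x)Y_{n-1}(y)}{2d\,Y_n(x)} .
\]
It is the infinite-volume polymer of \cite{CY06}, run backward in time. Let $Q_{n,x}$ be its law when it starts from $(n,x)$, and let $H_k\ge0$ be the value of $H(e^a\theta Y)$ at its $k$-th position, $k\ge0$. Define
\[
\sigma_n(x)=Q_{n,x}\Big[\inf_{j\ge0}\,\exp\sum_{k<j}(a-H_k)\Big]\in[0,1].
\]
Let $\sigma'_n(x)$ be the average of $\sigma_{n-1}$ over the first step from $(n,x)$. Dropping $j=0$ from the infimum and using the Markov property, we get
\[
\sigma_n\le e^{a-H(e^a\theta Y_n)}\sigma'_n .
\]
Put $v_n=\theta Y_n\sigma_n$. Then $e^a\xi_nDv_{n-1}=e^a\theta Y_n\sigma'_n$. As $f$ is concave and $\sigma'_n\le1$,
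\[
f(e^a\xi_nDv_{n-1})\ge\sigma'_n\,f(e^a\theta Y_n)=\theta Y_n\,e^{a-H(e^a\theta Y_n)}\sigma'_n\ge v_n .
\]
So $v$ is a subsolution for all times, and in particular $v\le1$. By comparison with the solution started from $1$ at time $-m$, for every $m$, we have $v_n\le\bar u_n$.

Let $\widetilde\P$ be the probability measure $W\,\P(d\omega)\,Q_{0,0}(dS)$. Under it, the sequence $(H_k)$ is stationary. To see this, write $W\,Q_{0,0}(S_1=y)=W_1(y)Y_{-1}(y)$, and note that $W_1(y)$ is independent of the environment at negative times, with $\sum_y\E W_1(y)=1$. By the maximal ergodic inequality,
\[
\widetilde\P\Big(\sum_{k<j}H_k>aj\text{ for some }j\ge1\Big)\le\frac{\widetilde\E H_0}a=\frac{\E[W\,H(e^a\theta W)]}a .
\]
Outside this event, the infimum in the definition of $\sigma_0(0)$ equals $1$. Since $\rho(a)\ge\theta\,\E[W\sigma_0(0)]$, the proof is complete. \qed

For Lemma \ref{coex} we need a lower bound on restricted partition functions which is uniform in the restriction. Estimates of this kind go back to \cite{CY06}. We control the tail of the martingale by the sum of its conditional variances, as Comets and Liu \cite{CL} do for $W-W_n$ in the $L^2$ region.

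\begin{lemma}\label{restr}
Assume weak disorder. For $b,\eta>0$ there are $c\in(0,1)$ and $j\ge1$ with the following property. If $F$ is a functional of the path with values in $[0,1]$, such that $P[F\,|\,S_0,\dots,S_j]\ge b$, then for all $n\ge j$,
\[
\P\Big(P\Big[F\prod_{i<n}\xi_{-i}(S_i)\Big]<c\Big)\le\eta .
\]
\end{lemma}

\noindent{\bf Proof.}
The variables $M_k=P[F\prod_{i<k}\xi_{-i}(S_i)]$ form a $(\cG_k)$-martingale, and $M_j\ge bW_j$. Its increments are
\[
M_{k+1}-M_k=\sum_yM_k(y)(\xi_{-k}(y)-1),
\]
where $M_k(y)$ is the contribution of the paths with $S_k=y$. Since $0\le M_k(y)\le W_k(y)$,
\[
\E[(M_{k+1}-M_k)^2\,|\,\cG_k]\le V_k:=(e^{\beta^2}-1)\sum_yW_k(y)^2 .
\]
In weak disorder, $\sum_k\sum_y(W_k(y)/W_k)^2<\infty$ a.s.\ \cite{CH,CSY}. As $W_k$ converges, $\sum_kV_k<\infty$ a.s. Stopping $M$ just before the increment which would make $V_j+\dots+V_k$ exceed $\kappa$, we get
\[
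\P(|M_n-M_j|>c)\le\frac\kappa{c^2}+\P\Big(\sum_{k\ge j}V_k>\kappa\Big).
\]
Choose $c$ such that $\P(\inf_kW_k<2c/b)\le\eta/3$. Then take $\kappa=c^2\eta/3$, and finally $j$ so large that the last probability is at most $\eta/3$. None of these choices depends on $F$ or $n$. \qed

\noindent{\bf Proof of Lemma \ref{coex}.}
For an even integer $L$, put $N=L^2$, $\Lambda=[-4L,4L]^d$ and
\[
\Gamma_z=\{x\in2Lze_1+[-L,L)^d:\ |x|_1\text{ even}\},\qquad z\in\Z .
\]
Call a subset of $\Gamma_z$ {\it dense} if it contains at least half of its points. Let $Z^\Lambda_{k,n}$ be defined like $Z_{k,n}$, with the weights $\xi_i\one_\Lambda$ in place of $\xi_i$. Fix $\eta=\delta_4/28$.

Let $G\subset\Gamma_0$ be dense, let $x\in\Gamma_{-1}\cup\Gamma_0\cup\Gamma_1$, and let $n-k\in[N,2N]$ be even. The heat kernel of the walk killed outside $\Lambda$ is at least a constant times $L^{-d}$ between points of $[-7L/2,7L/2]^d$ with the right parity, at times in $[N/2,2N]$. So the walk from $x$ stays in $\Lambda$ and ends in $G$ after $n-k$ steps with probability at least some $b=b(d)>0$, whatever its first $j\le L/2$ steps are. By Lemma \ref{restr}, there is $c\in(0,1)$ such that, for all large $L$ and all such $G,x,k,n$,
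\begin{equation}\label{dense}
\P\big(Z^\Lambda_{k,n}\one_G(x)<c\big)\le\eta .
\end{equation}

We now set
\[
A=8(e^2/c)^{q+1},\qquad a=-1/N,\qquad \gamma(w)=\eps(w\wedge\theta)^q,
\]
where $\theta$ is defined by $\eps\theta^{q-1}N=A$. Then $\gamma(w)\le(A/N)w$, and $\gamma$ is Lipschitz with constant $qA/N$. Let $v$, $U$ and $\widetilde U$ solve \eqref{model} for $0\le n\le3N$, with initial condition $\theta\one_G$, with the weights $\xi_n\one_\Lambda$, and with $f$ replaced respectively by
\[
w,\qquad w+\gamma(w),\qquad \min(1,w+\gamma(w)).
\]
We have $U\ge v$ and $U\ge\widetilde U$. Any solution of \eqref{model} with $u_0\ge\theta\one_G$ satisfies $u_n\ge\widetilde U_n$. Fix $x\in\Gamma_{-1}\cup\Gamma_1$.

\smallskip
{\it The gain.} For even $k\in[N,2N]$, let
\[
G_k=\{y\in\Gamma_0:v_k(y)\ge e^{-2}c\,\theta\}.
\]
By \eqref{dense} and Markov's inequality, $G_k$ is dense with probability at least $1-2\eta$. It is independent of $Z^\Lambda_{k,3N}$. Using \eqref{dense} again, $Z^\Lambda_{k,3N}\one_{G_k}(x)\ge c$ with probability at least $1-3\eta$. Hence, with probability at least $1-6\eta$, this inequality holds for at least $N/4$ values of $k$. On that event, Duhamel's formula and the monotonicity of $\gamma$ give
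\[
U_{3N}(x)\ge\sum_ke^{a(3N-k)}Z^\Lambda_{k,3N}[\gamma(v_k)](x)\ge\frac N4\,e^{-2}c\;\eps\,(e^{-2}c\,\theta)^q=2\theta .
\]

{\it The loss.} We have $U_n\le e^{3A}\theta\,Z_{0,n}1$. By Jensen's inequality and \eqref{tails},
\[
\E(U_n(y)-1)_+\le\E(e^{3A}\theta W-1)_+\le C\theta^p .
\]
Therefore $\Delta_n=\sup_y\E[U_n(y)-\widetilde U_n(y)]$ satisfies $\Delta_0=0$ and
\[
\Delta_n\le(1+qA/N)\Delta_{n-1}+C\theta^p .
\]
It follows that
\[
\Delta_{3N}\le C'N\theta^p=C'A\,\eps^{-1}\theta^{p-q}\cdot\theta ,
\]
where $C'$ depends neither on $\eps$ nor on $L$. Recall that $q<p$ and $\eps\le1$. There is thus a constant $C''$ such that, whenever
\begin{equation}\label{Nlarge}
N\ge C''\eps^{-(p-1)/(p-q)},
\end{equation}
the bound \eqref{dense} applies, $\theta\le1$ and $\Delta_{3N}\le\eta\theta$.

\smallskip
{\it Conclusion.} Under \eqref{Nlarge}, the two estimates give $\P(\widetilde U_{3N}(x)<\theta)\le7\eta$. By Markov's inequality, the set $\{\widetilde U_{3N}\ge\theta\}$ is dense both in $\Gamma_{-1}$ and in $\Gamma_1$ with probability at least $1-28\eta=1-\delta_4$. Given $G$, this event depends only on the weights in $(0,3N]\times\Lambda$.

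Call $(m,z)$ occupied if $\{y\in\Gamma_z:u_{3Nm}(y)\ge\theta\}$ is dense. At an occupied site, let $O_{m,z}$ be the translate of the above event, with this set in the role of $G$. At the other sites, let it be the sure event. Given the environment up to time $3Nm$, these events are $4$-dependent, so (OP) applies. We obtain $\rho(-1/N)\ge\theta/4$, and hence $a_c(\eps)\le-1/N$. Taking the smallest even $L$ which satisfies \eqref{Nlarge} finishes the proof. \qed

{\small
\begin{thebibliography}{99}

\bibitem{Barato} A. C. Barato. Nonequilibrium wetting. {\it J. Stat. Phys.} 138 (2010); arXiv:0908.3068.

\bibitem{CH} P. Carmona, Y. Hu. On the partition function of a directed polymer in a Gaussian random environment. {\it Probab. Theory Related Fields} 124 (2002), 431--457.

\bibitem{CL} F. Comets, Q. Liu. Rate of convergence for polymers in a weak disorder. {\it J. Math. Anal. Appl.} 455 (2017), 312--335.

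\bibitem{CSY} F. Comets, T. Shiga, N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. {\it Bernoulli} 9 (2003), 705--723.

\bibitem{CY06} F. Comets, N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. {\it Ann. Probab.} 34 (2006), 1746--1770.

\bibitem{CY11} F. Comets, N. Yoshida. Branching random walks in space-time random environment: survival probability, global and local growth rates. {\it J. Theoret. Probab.} 24 (2011), 657--687.

\bibitem{SRAM} F. de los Santos, E. Romera, O. Al Hammal, M. A. Mu\~noz. Critical wetting of a class of nonequilibrium interfaces: a mean-field picture. {\it Phys. Rev. E} 75 (2007), 031105.

\bibitem{Durrett} R. Durrett. Ten lectures on particle systems. In {\it Lecture Notes in Math.} 1608, Springer, 1995.

\bibitem{GM} O. Garet, R. Marchand. The critical branching random walk in a random environment dies out. {\it Electron. Commun. Probab.} 18 (2013), no. 9.

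\bibitem{GMT} G. Grinstein, M. A. Mu\~noz, Y. Tu. Phase structure of systems with multiplicative noise. {\it Phys. Rev. Lett.} 76 (1996), 4376.

\bibitem{HLMP} H. Hinrichsen, R. Livi, D. Mukamel, A. Politi. First-order phase transition in a (1+1)-dimensional nonequilibrium wetting process. {\it Phys. Rev. E} 61 (2000), R1032.

\bibitem{JL1} S. Junk, H. Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. {\it Comm. Math. Phys.} 406 (2025); arXiv:2405.04335.

\bibitem{JL2} S. Junk, H. Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann, A. M. Stacey. Domination by product measures. {\it Ann. Probab.} 25 (1997), 71--95.

\bibitem{MCC} M. A. Mu\~noz, F. Colaiori, C. Castellano. Mean-field limit of systems with multiplicative noise. {\it Phys. Rev. E} 72 (2005), 056102.

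\bibitem{MH} M. A. Mu\~noz, T. Hwa. On nonlinear diffusion with multiplicative noise. {\it Europhys. Lett.} 41 (1998), 147--152.

\bibitem{MPS} M. A. Mu\~noz, R. Pastor-Satorras. Stochastic theory of synchronization transitions in extended systems. {\it Phys. Rev. Lett.} 90 (2003), 204101.

\bibitem{OK} B. Ottino-L\"offler, M. Kardar. Population extinction on a random fitness seascape. {\it Phys. Rev. E} 102 (2020); arXiv:2007.11749.

\bibitem{PK} A. S. Pikovsky, J. Kurths. Roughening interfaces in the dynamics of perturbations of spatiotemporal chaos. {\it Phys. Rev. E} 49 (1994), 898.

\bibitem{RSAM} E. Romera, F. de los Santos, O. Al Hammal, M. A. Mu\~noz. Critical wetting of a class of nonequilibrium interfaces: a computer simulation study. {\it Phys. Rev. E} 77 (2008); arXiv:0801.2718.

\bibitem{TGM} Y. Tu, G. Grinstein, M. A. Mu\~noz. Systems with multiplicative noise: critical behavior from KPZ equation and numerics. {\it Phys. Rev. Lett.} 78 (1997), 274.

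\end{thebibliography}
}

\end{document}
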